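# A short proof that minimal systems with nilpotent enveloping semigroup are pro-nilsystems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiu and Zhao proved that a minimal system whose enveloping semigroup is a $d$-step topologically nilpotent group is a $d$-step pro-nilsystem. We give a proof consisting of one commutator computation and one application of Baire's theorem. It needs only nilpotency as an abstract group, which answers a question of Donoso. More generally, for a minimal distal action of any abelian group on a compact metric space, we show that $(x,y)$ is regionally proximal of order $d$ if and only if a single $(d+1)$-fold commutator in the enveloping group sends $x$ to $y$.

## 1. Introduction

### 1.1. Definitions

Throughout, $d\ge 1$, and $G$ is an abelian group acting by homeomorphisms on a compact metric space $(X,\rho)$. We write $G$ multiplicatively, and write $(X,T)$ when $G$ is generated by one homeomorphism $T$. A minimal system $(X,T)$ is a *$d$-step pro-nilsystem* if it is an inverse limit of minimal $d$-step nilsystems.

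The *enveloping semigroup* $E=E(X,G)$ is the closure of $G$ in $X^X$ for pointwise convergence. When $E$ is a group, put
$$[p,q]=pqp^{-1}q^{-1},\qquad [p_0,\dots,p_j]=[[p_0,\dots,p_{j-1}],p_j].$$
An element $[p_0,\dots,p_d]$ with all $p_i\in E$ is a *$(d+1)$-fold commutator*. The group $E$ is *$d$-step nilpotent* if all these commutators are trivial.

Let $E_1^{\rm top}=E$, and let $E_{j+1}^{\rm top}$ be the smallest closed subgroup containing $[p,q]$ for all $p\in E_j^{\rm top}$ and $q\in E$. The group $E$ is *$d$-step top-nilpotent* if $E^{\rm top}_{d+1}$ is trivial. This implies that it is $d$-step nilpotent.

For elements $g_i\in G$ and a finite set $S$ of indices, write $g_S=\prod_{i\in S}g_i$. A pair $(x,y)$ is *regionally proximal of order $d$*, written $(x,y)\in\mathbf{RP}^{[d]}$, if for every $\delta>0$ there are $x',y'\in X$ and $g_1,\dots,g_d\in G$ with
$$\rho(x,x')<\delta,\qquad \rho(y,y')<\delta,\qquad \rho(g_Sx',g_Sy')<\delta\quad(\emptyset\ne S\subseteq\{1,\dots,d\}).$$

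### 1.2. Previous results

Glasner [6] characterized the minimal systems with 2-step nilpotent enveloping group among those that are torus extensions of their maximal equicontinuous factor.

Donoso [4] proved that a $d$-step pro-nilsystem has a $d$-step top-nilpotent enveloping group. He proved the converse for $d=2$ and asked whether it holds for all $d$. He also asked whether abstract nilpotency suffices, and left this open even for $d=2$.

Qiu and Zhao [10, Theorem 1.3] proved the converse for all $d$, assuming top-nilpotency. Their proof has four parts:

1. They identify the maximal factors of order $\infty$ of the cube spaces.
2. They prove that certain "binary cubegroups" of a filtered Ellis group are closed.
3. They deduce by induction on $d$ that $X$ has order $\infty$, so that it is an inverse limit of nilsystems.
4. They bound the step by computing the Furstenberg tower of a nilsystem.

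To my knowledge, this is the only previous proof for general $d$. Álvarez and Donoso [2] use the theorem as an input, and point out that it is not known for $\mathbb Z^k$-actions with $k>1$. Álvarez [1] also records it as known only for $\mathbb Z$-actions, and gives a different description of $\mathbf{RP}^{[d]}$ using a higher-order version of the $\tau$-topology.

### 1.3. What is new

The main contribution is the short proof in Section 2 of the following theorem. It contains the theorem of Qiu and Zhao and answers Donoso's question about abstract nilpotency.

**Theorem A.** *Let $(X,T)$ be minimal. If $E(X,T)$ is a $d$-step nilpotent group, and in particular if it is a $d$-step top-nilpotent group, then $(X,T)$ is a $d$-step pro-nilsystem.*

The proof uses none of the four parts above. The same argument describes $\mathbf{RP}^{[d]}$ without any nilpotency assumption.

**Theorem B.** *Let $(X,G)$ be minimal and distal, with $G$ abelian. For $x,y\in X$ the following are equivalent:*

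1. *$(x,y)\in\mathbf{RP}^{[d]}$;*
2. *$y=cx$ for some $(d+1)$-fold commutator $c$ in $E$;*
3. *$y=px$ for some $p\in E^{\rm top}_{d+1}$.*

**Corollary C.** *Let $(X,G)$ be minimal, with $G$ abelian. The following are equivalent:*

- *(i) $\mathbf{RP}^{[d]}$ is the diagonal;*
- *(ii) $E$ is a $d$-step top-nilpotent group;*
- *(iii) $E$ is a $d$-step nilpotent group.*

The new implication in Theorem B is (1)$\Rightarrow$(2). The implication (3)$\Rightarrow$(1) is Donoso's argument, which we include for completeness.

Theorem B strengthens [10, Theorem 1.4], which assumes that $G=\mathbb Z$ and that $E$ is top-nilpotent. Corollary C improves "order $\infty$" to "order $d$" in [10, Theorem 1.1], and gives the extension to abelian groups left open in [1, 2].

### 1.4. Quoted results

Besides Baire's theorem, we quote two results. Both are also used in [10].

**Ellis's theorem** ([5]; [3, Chapter 5]). *A group action on a compact metric space is distal if and only if its enveloping semigroup is a group.* Here *distal* means that $\inf_g\rho(gx,gy)>0$ whenever $x\neq y$.

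**The Host–Kra–Maass theorem** ([8, Theorem 1.2]). *Let $(X,T)$ be minimal, and let $\mathbf Q^{[d+1]}$ be the closure of the set of tuples*
$$\big(T^{\sum_{i\in S}n_i}x\big)_{S\subseteq\{0,\dots,d\}},\qquad x\in X,\quad n_0,\dots,n_d\in\mathbb Z.$$
*Then $(X,T)$ is a $d$-step pro-nilsystem if and only if $(y,x,\dots,x)\in\mathbf Q^{[d+1]}$ implies $y=x$. Here $y$ is the coordinate at $S=\emptyset$.*

The second theorem does not involve enveloping semigroups. We use it only in the last line of the proof of Theorem A, to translate the conclusion into the language of nilmanifolds. Theorem B and Corollary C do not use it. So if "$d$-step pro-nilsystem" is taken to mean that $\mathbf{RP}^{[d]}$ is the diagonal, as in [10, Section 2], no structure theorem is needed.

## 2. Proof of Theorem A

In this section $(X,G)$ is minimal and $E$ is a group. Equivalently, $(X,G)$ is minimal and distal. We use three elementary facts.

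**(F1)** For $z\in X^n$, the closure of the diagonal orbit $Gz$ is $Ez$. Indeed, $p\mapsto pz$ is continuous and $G$ is dense in the compact space $E$.

**(F2)** Each $g\in G$ commutes with each $p\in E$. Indeed, $g$ is continuous and $p$ is a pointwise limit of maps commuting with $g$.

**(F3)** Suppose a group acts on $X^n$ by maps of the form $g_1\times\dots\times g_n$ with $g_i\in G$. This action is distal, because distinct points differ in some coordinate. By Ellis's theorem its enveloping semigroup is a group. As in (F1), the orbit closures are the orbits of that group, so they are all minimal.

### Cubes

Let $I=\{0,1,\dots,d\}$. A *configuration* is a family $a=(a_S)_{S\subseteq I}$ of points of $X$. The configurations form a compact metrizable space $C$. The group $H=G\times G^{I}$ acts on $C$ by
$$(ha)_S=t\,g_S\,a_S,\qquad h=(t;g_0,\dots,g_d).$$

Let $Q$ be the $H$-orbit closure of a constant configuration. By (F3), $Q$ is minimal. Since $X$ is minimal, $Q$ contains every constant configuration. For $(X,T)$ it is therefore the space $\mathbf Q^{[d+1]}$.

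Call $a\in C$ an *Erdős cube* if there are $p_0,\dots,p_d\in E$ such that
$$p_i\,a_{S\cup\{i\}}=a_S\qquad\text{for all } i\in I\text{ and } S\subseteq I\setminus\{i\}.\tag{$*$}$$
Thus, in each direction, one element of $E$ carries a whole face to the opposite face. This is a two-sided version of a notion introduced by Kra, Moreira, Richter and Robertson in their work on sumsets [9, Definition 4.1].

**Lemma 1.** *The Erdős cubes form an $H$-invariant $G_\delta$ subset of $C$ containing the constant configurations.*

*Proof.* For a constant configuration take $p_i=\mathrm{id}$. If the $p_i$ satisfy $(*)$ for $a$, and $h=(t;g_0,\dots,g_d)$, then by (F2) the elements $p_ig_i^{-1}$ satisfy $(*)$ for $ha$. Finally, by (F1) the set of Erdős cubes equals
$$\bigcap_{i\in I}\ \bigcap_{n\ge1}\ \bigcup_{g\in G}\ \Big\{a\in C:\ \rho(g\,a_{S\cup\{i\}},a_S)<\tfrac1n\ \text{ for all } S\subseteq I\setminus\{i\}\Big\},$$
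and each set in braces is open. ∎

**Lemma 2.** *Let $a,b$ be Erdős cubes with $a_S=b_S$ for all $S\ne\emptyset$. Then $b_\emptyset=c\,a_\emptyset$ for some $(d+1)$-fold commutator $c$.*

*Proof.* Let $p_0,\dots,p_d$ satisfy $(*)$ for $a$, and let $q_0,\dots,q_d$ satisfy $(*)$ for $b$. Put
$$c_0=q_0p_0^{-1},\qquad c_j=[c_{j-1},p_j]\quad(1\le j\le d).$$
We show by induction on $j$ that
$$c_j\,a_S=b_S\qquad\text{for all } S\subseteq\{j+1,\dots,d\}.$$

For $j=0$ we have $c_0a_S=q_0a_{S\cup\{0\}}=q_0b_{S\cup\{0\}}=b_S$.

Let $j\geq1$ and $S\subseteq\{j+1,\dots,d\}$, and put $S'=S\cup\{j\}$. The induction hypothesis applies to both $S$ and $S'$. Since $a_{S'}=b_{S'}$, it says that $c_{j-1}$ sends $a_S$ to $b_S$ and fixes $a_{S'}$. Hence $c_j=c_{j-1}\,p_j\,c_{j-1}^{-1}\,p_j^{-1}$ acts as follows:
$$a_S\ \xrightarrow{\ p_j^{-1}\ }\ a_{S'}\ \xrightarrow{\ c_{j-1}^{-1}\ }\ a_{S'}\ \xrightarrow{\ p_j\ }\ a_S\ \xrightarrow{\ c_{j-1}\ }\ b_S .$$

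The case $j=d$, $S=\emptyset$ gives the lemma, with $c=[c_0,p_1,\dots,p_d]$. ∎

Baire's theorem now extends this from Erdős cubes to all of $Q$.

**Proposition 3.** *Let $a,b\in Q$ with $a_S=b_S$ for all $S\ne\emptyset$. Then $b_\emptyset=c\,a_\emptyset$ for some $(d+1)$-fold commutator $c$.*

*Proof.* Let $J\subseteq Q\times Q$ be the closure of $\{(ha,hb):h\in H\}$. By (F3), $J$ is minimal. Since $Q$ is minimal, both coordinate projections map $J$ onto $Q$, so both images contain the constant configurations. By Lemma 1, the sets
$$\{(a',b')\in J: a'\text{ is an Erdős cube}\},\qquad \{(a',b')\in J: b'\text{ is an Erdős cube}\}$$
are therefore nonempty invariant $G_\delta$ subsets of $J$. They are dense because $J$ is minimal. By Baire's theorem they have a common point $(a',b')$.

Agreement at all $S\neq\emptyset$ is a closed $H$-invariant condition on pairs, so it holds for $(a',b')$. Lemma 2 gives a $(d+1)$-fold commutator $c'$ with $b'_\emptyset=c'a'_\emptyset$.

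The pair $(a'_\emptyset,b'_\emptyset)$ lies in the closure of the diagonal $G$-orbit of $(a_\emptyset,b_\emptyset)$. By (F1) it equals $(ra_\emptyset,rb_\emptyset)$ for some $r\in E$. Thus $b_\emptyset=r^{-1}c'r\,a_\emptyset$. A conjugate of a $(d+1)$-fold commutator is again one, so we may take $c=r^{-1}c'r$. ∎

**Proof of Theorem A.** Suppose that $b=(y,x,\dots,x)\in Q$. Proposition 3 with $a=(x,x,\dots,x)$ gives $y=cx$ for a $(d+1)$-fold commutator $c$. Since $E$ is $d$-step nilpotent, $c=\mathrm{id}$, so $y=x$. By the Host–Kra–Maass theorem, $(X,T)$ is a $d$-step pro-nilsystem. ∎

## 3. Proofs of Theorem B and Corollary C

We keep the notation of Section 2.

### Proof of Theorem B

**(1)$\Rightarrow$(2).** For $u,v\in X$ and $g=(g_1,\dots,g_d)\in G^d$, define a configuration $w=w(u,v,g)$ by
$$w_S=g_Su,\qquad w_{S\cup\{0\}}=g_Sv\qquad(S\subseteq\{1,\dots,d\}).$$
If $v\in Gu$, then $w$ lies in the $H$-orbit of the constant configuration $u$. Since $Gu$ is dense and $w$ depends continuously on $v$, we have $w(u,v,g)\in Q$ for all $u,v,g$.

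Let $(x,y)\in\mathbf{RP}^{[d]}$. Choose $x_n,y_n\in X$ and $g^{(n)}\in G^d$ as in the definition, with $\delta=1/n$. Along a subsequence,
$$w(x_n,x_n,g^{(n)})\to a\in Q,\qquad w(y_n,x_n,g^{(n)})\to b\in Q.$$
Then $a_\emptyset=x$, $b_\emptyset=y$, and $a_S=b_S$ for all nonempty $S\subseteq I$. Proposition 3 gives (2).

**(2)$\Rightarrow$(3).** Every $(d+1)$-fold commutator lies in $E^{\rm top}_{d+1}$.

**(3)$\Rightarrow$(1).** We follow Donoso [4, Section 3]. Let $L$ be the enveloping semigroup of $(C,H)$. It is a group by (F3), and it preserves the closed invariant set $Q$.

For $p\in E$ and nonempty $A\subseteq I$, let $p^A:C\to C$ apply $p$ to each coordinate $S$ with $S\cap A=\emptyset$, and leave the other coordinates unchanged. The map $p\mapsto p^A$ is a homomorphism, continuous for pointwise convergence. Hence
$$K_A=\{p\in E:\ p^A\in L\}$$
is a closed subgroup of $E$.

For $g\in G$, the map $g^{\{i\}}$ is the action of the element of $H$ with $t=g$, $g_i=g^{-1}$ and all other entries trivial. So $K_{\{i\}}$ contains $G$, and therefore equals $E$. Checking each coordinate gives
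$$[p^A,q^{\{i\}}]=[p,q]^{A\cup\{i\}}.$$
Induction on $|A|$ now shows that $E^{\rm top}_{|A|}\subseteq K_A$.

Let $y=px$ with $p\in E_{d+1}^{\rm top}$. Then $p^I\in L$. Applying $p^I$ to the constant configuration $x$ gives $(y,x,\dots,x)\in Q$. Since $Q$ is the orbit closure of that constant configuration, for each $\delta>0$ there is $(t;g_0,\dots,g_d)\in H$ with
$$\rho(tx,y)<\delta/2,\qquad \rho(tg_Sx,x)<\delta/2\quad(\emptyset\ne S\subseteq I).$$
Put $x'=tg_0x$ and $y'=tx$. These points are within $\delta/2$ of $x$ and $y$ respectively. For nonempty $S\subseteq\{1,\dots,d\}$, both $g_Sx'$ and $g_Sy'$ are within $\delta/2$ of $x$. Hence $(x,y)\in\mathbf{RP}^{[d]}$. ∎

### Proof of Corollary C

The implication (ii)$\Rightarrow$(iii) is immediate. If (iii) holds, the system is distal by Ellis's theorem, and (1)$\Rightarrow$(2) of Theorem B gives (i).

Assume (i). We first check that the system is distal. Suppose that $\inf_g\rho(gx,gy)=0$, and let $\delta>0$. By uniform continuity we can choose $g_1,\dots,g_d$ successively, with $g_jx$ so close to $g_jy$ that
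$$\rho(g_Sg_jx,\,g_Sg_jy)<\delta\qquad\text{for all }S\subseteq\{1,\dots,j-1\}.$$
Taking $x'=x$ and $y'=y$ shows that $(x,y)\in\mathbf{RP}^{[d]}$, so $x=y$.

Theorem B therefore applies. By (3)$\Rightarrow$(1), every element of $E_{d+1}^{\rm top}$ fixes every point of $X$, which is (ii). ∎

**Remark.** Section 2 uses $G=\mathbb Z$ only when it quotes the Host–Kra–Maass theorem. Gutman, Manners and Varjú [7, Theorem 1.4] prove the implication we need, from the cube condition to an inverse limit of $d$-step nilsystems, for minimal actions of a class of groups that includes all finitely generated ones. So Theorem A also holds for every finitely generated abelian $G$.
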